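\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ret}{\mathcal R}
\title{An undecidable problem in three-dimensional dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Bell recently proved that no algorithm decides whether the orbit of a fixed subvariety under a fixed endomorphism of $\A^{17}$ meets a given closed set. We prove this for an endomorphism of $\A^3$, where the subvariety is a line and the closed set is a conic. We also obtain undecidability for automorphisms in higher dimension, and we disprove the automorphism case of a conjecture of Bell, Satriano, and Sierra.
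\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an endomorphism of a variety $X$ in characteristic zero. For closed subsets $Z,V\subseteq X$, the associated \emph{return set} is
\[
\Ret_f(Z,V)=\{n\in\N: f^n(Z)\cap V\neq\varnothing\},
\qquad \N=\{0,1,2,\ldots\}.
\]
Our examples are defined over $\Q$, and intersections are taken over $\overline{\Q}$. When $Z$ is a point, the dynamical Mordell--Lang conjecture predicts that the return set is eventually periodic. Xie \cite[Question 9.13(i)]{Xie} asked whether this persists for irreducible $Z$ and $V$ with $\dim Z+\dim V<\dim X$. Lee and Nam showed that it does not, by realizing the composite numbers as a return set in $\A^5$; see \cite[Example 1.12]{YZ}.

Bell \cite[Theorem 1.2]{Bell} developed their example into an undecidability theorem. He found a quadratic birational endomorphism $f$ of $\A^{17}$ and a subvariety $Z\simeq\A^8$ such that no algorithm decides, given $V$, whether $\Ret_f(Z,V)$ is empty. His argument turns a Diophantine equation in $r$ unknowns into a dynamical system of dimension $2r-1$, so it benefits from progress on Hilbert's tenth problem. Sun's theorem on eight natural unknowns \cite{Sun9} gives dimension $15$. A theorem of Sun and Xie on five integer unknowns, reported in \cite{Sun27}, gives dimension $9$ once the map is modified to allow both signs. To reach dimension $3$ in this way, one would need Hilbert's tenth problem to be undecidable in two unknowns.

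Our main result reaches dimension $3$ without using Hilbert's tenth problem.

\begin{theorem}\label{thm:main}
There are a prime $p$ and an endomorphism $f$ of $\A^3_{\Q}$ with the following properties. Put $q=p^2$, and in coordinates $(w,x,y)$ consider the lines and smooth conics
\[
Z_a=\{x=q^{a+1}w,\ y=q\}\quad(a\in\N),\qquad
V_c=\{1+qwx=0,\ y=c\}\quad(c\in\Q).
\]
\begin{enumerate}
\item[(i)] No algorithm decides, given $c$, whether $\Ret_f(Z_0,V_c)$ is empty.
\item[(ii)] No algorithm decides, given $a$, whether $\Ret_f(Z_a,V_{1/p})$ is empty.
\end{enumerate}
\end{theorem}

Part (i) fixes the map and the starting subvariety, as in Bell's theorem, while part (ii) fixes the map and the target. Three is the least dimension in which Xie's inequality allows both subvarieties to have positive dimension. The price is that $f$ has very large degree, and we do not claim that it is birational. On $\A^1$ the problem is decidable by a height argument, so among affine spaces only the plane is left undetermined.

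The proof runs a computation inside a single orbit. This is a familiar idea for piecewise linear maps \cite{KCG} and analytic maps \cite{KM}. For polynomial maps, reachability in dimension three was known to be undecidable when one may choose among several maps at each step \cite{KNP}. For one linear map, there is an undecidability result concerning repeated visits from a semialgebraic starting set \cite{KKOW}. Here we store two counters as $p$-adic valuations, which allows one polynomial map of the plane to simulate a counter machine. Halting is then a $p$-adically open condition, and the main task is to detect it by a Zariski closed one. We do this with a third coordinate that acts as a timer. The idea of letting a vanishing factor select the starting point and send it into an invariant subvariety is taken from Lee and Nam.

Such a mechanism cannot be invertible. In higher dimension, however, quadratic Gauss sums provide a substitute.

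\begin{theorem}\label{thm:aut}
Let $r$ be such that Hilbert's tenth problem in $r$ integer unknowns is undecidable. There are a quadratic automorphism $\sigma$ of $\Gm^{2r}\times\A^{r+1}$ and a closed subvariety $Z\simeq\Gm^r$, both over $\Q$, such that no algorithm decides, from equations for $V$, whether $\Ret_\sigma(Z,V)$ is empty. The same undecidability holds for a polynomial automorphism of $\A^{10r+2}_{\Q}$.
\end{theorem}

One may take $r=11$ by \cite[Corollary 1.2(i)]{Sun11}, or $r=5$ by the result of Sun and Xie mentioned above.

Finally, Bell, Satriano, and Sierra \cite{BSS} conjectured that, for an endomorphism $\sigma$ of a quasi-projective variety in characteristic zero, coherent sheaves $\mathcal M,\mathcal N$, and $i\geq1$, the set of $n$ for which the sheaf $\Tor_i((\sigma^n)^*\mathcal M,\mathcal N)$ is nonzero is eventually periodic. They proved this for automorphisms of smooth surfaces, and for automorphisms of smooth varieties that lie in an algebraic group. Bell \cite[Theorem 1.3]{Bell} gave a non-invertible affine counterexample and asked about automorphisms. The conjecture fails for them too, even on a projective variety.

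\begin{theorem}\label{thm:tor}
There are a smooth projective fourfold $X$, an automorphism $\sigma$ of $X$, and a smooth irreducible curve $Z\subset X$ such that
\[
\{n\geq1:\Tor_1^{\cO_X}((\sigma^n)^*\cO_Z,\cO_Z)\neq0\}
=\{n\geq1:\sigma^n(Z)\cap Z\neq\varnothing\}
\]
is not eventually periodic.
\end{theorem}

Section~\ref{sec:clock} constructs a counter machine whose running times encode a noncomputable set, and Section~\ref{sec:plane} simulates it in the plane. We define $f$ in Section~\ref{sec:trap} and prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. Sections~\ref{sec:aut} and~\ref{sec:tor}, which can be read independently, prove Theorems~\ref{thm:aut} and~\ref{thm:tor}.

\section{A machine that keeps time}\label{sec:clock}

We begin with a model of computation that a plane polynomial map can imitate. Its distinguishing feature is that the state cannot change while both counters are large.

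\begin{definition}
A \emph{shuttle machine} consists of a finite set $Q$ of states, an initial state $s_0$, a threshold $N\geq1$, and a rule. A \emph{configuration} is a triple $(s,c_1,c_2)\in Q\times\N^2$. Its \emph{view} is $(s,\bar c_1,\bar c_2)$, where $\bar c_i=\min(c_i,N)$. Counter $i$ is \emph{low} if $c_i<N$. The rule assigns to each view one of the following:
\begin{itemize}
\item a \emph{move} $(s',\delta_1,\delta_2)\in Q\times\Z^2$, leading to $(s',c_1+\delta_1,c_2+\delta_2)$, where $\bar c_i+\delta_i\geq0$, and where $s'=s$ if neither counter is low;
\item the instruction \emph{exit}, which is allowed only if both counters are low.
\end{itemize}
Let $T(m)$ be the number of steps taken from $(s_0,m,0)$, up to and including the exit, with $T(m)=\infty$ if there is no exit. Put
\[
\Lambda=\{m-T(m):m\in\N,\ T(m)\leq m\}.
\]
\end{definition}

We say that the machine \emph{stalls} if it makes the move $(s,0,0)$, which it then repeats forever. The next proof uses the coding of registers by prime exponents due to Minsky \cite{Minsky}, in the multiplicative form used by Conway \cite{Conway}. What we need in addition is exact control of the running time.

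\begin{proposition}\label{prop:clock}
There is a shuttle machine for which $\Lambda$ is not computable.
\end{proposition}

\begin{proof}
Fix a computably enumerable, noncomputable set $K\subseteq\N$. Recall that an instruction of a register machine either increments a register, or tests a register and decrements it if it is positive, or halts. Such machines compute all partial computable functions \cite{Minsky}. Hence there is one, with $k$ registers, that behaves as follows. When started with $a+1$ in the first register and arbitrary values in the others, it halts if and only if $a\in K$, and it then holds $(a+2,1,\ldots,1)$. Indeed, it can clear the other registers, test a copy of $a$ for membership in $K$, and then set the final values.

\emph{Step 1: a program acting on one integer.}
Choose primes $2=\ell_1<\cdots<\ell_k<\rho$ and put $L=\ell_1\cdots\ell_k$. A positive integer $n$ represents the register contents $(v_{\ell_1}(n),\ldots,v_{\ell_k}(n))$, so that $n\bmod L$ determines which registers are zero. We emulate an increment, a decrement, and a test that finds zero by multiplying $n$ by
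\[
\ell_i/\rho,\qquad 1/\ell_i,\qquad 1/\rho,
\]
respectively. The run fails if the denominator does not divide $n$.

Start from $n=Lm$ with $m\geq1$. If the run reaches the halting instruction, then $a=v_2(m)$ lies in $K$, and the final value is $2L\lambda$ with $\lambda$ in
\[
S=\{2^au:a\in K,\ u\geq1,\ \gcd(u,L)=1\}.
\]
Every $\lambda=2^au\in S$ occurs: take $m=2^a\rho^tu$, where $t$ is the number of divisions by $\rho$ required by the computation starting from $(a+1,1,\ldots,1)$. The set $S$ is not computable, because $2^a\in S$ exactly when $a\in K$.

A \emph{cut by $A$} replaces $n$ by $n(A-1)/A$, and fails if $A\nmid n$. Each multiplier above has the form $B/C$ with $1\leq B<C\leq\rho$. It is effected by successive cuts by $C,C-1,\ldots,B+1$, and these all succeed exactly when $C\mid n$. We thus obtain a finite program in which every line other than the final one performs a cut. The number $A\in\{2,\ldots,\rho\}$ and the next line are determined by the current line and $n\bmod L$.

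\emph{Step 2: the shuttle machine.}
Take $N=2\rho$. At the start of a line, write $n=Lc+r$ with $0\leq r<L$. One counter, the \emph{source}, holds $c$, and the other, the \emph{target}, holds $0$. The state records the line, the residue $r$, and which counter is the source. In particular, $(s_0,m,0)$ represents $n=Lm$ on the first line.

To cut by $A$, the machine remains in the same state while the source is at least $2A$, at each step subtracting $A$ from the source and adding $A-1$ to the target. Suppose that this takes $j$ steps and leaves $b<2A$ in the source. Then
\[
c=Aj+b,\qquad n=LAj+(Lb+r).
\]
The source is now low, so $b$ is part of the view. If $b<A$ or $A\nmid Lb+r$, the machine stalls. Otherwise write
\[
(Lb+r)(A-1)/A=Lb'+r',\qquad 0\leq r'<L.
\]
Since $b\geq A$, we have $b'<(b+1)(A-1)/A\leq b$. The machine now takes exactly $b-b'$ further steps, using auxiliary states if necessary. The first of these empties the source and adds $b'$ to the target. The last enters the state recording the next line, the residue $r'$, and the exchange of source and target. These changes of state are permitted, since the old source is low throughout.

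The new source holds $c'=(A-1)j+b'$, and $Lc'+r'=n(A-1)/A$, as required. The cut has taken
\[
j+b-b'=c-c'
\]
steps. So if the final line is reached with $n=2L\lambda$, then exactly $m-2\lambda$ steps have elapsed and the source holds $2\lambda$. On the final line, the machine subtracts $2$ from the source while it exceeds $2$, and exits when the source and target hold $2$ and $0$. This takes $\lambda$ steps, and hence $m-T(m)=\lambda$. In all views not yet specified, the machine stalls.

The machine stalls on input $0$, so we have shown that $\Lambda\subseteq S$. A stall caused by $b<A$ can occur only if $n<L\rho$. Since $n$ decreases along a run, this does not affect runs whose final value $2L\lambda$ is at least $L\rho$. Thus $S\setminus\Lambda$ is finite, and $\Lambda$ is not computable.
\end{proof}

\section{Counting with valuations}\label{sec:plane}

A polynomial can only approximate a function defined by cases. Multiplication by an approximation to a power of $p$, however, changes a $p$-adic valuation by an exact amount, so the errors need not accumulate. From now on, $|\cdot|$ is the $p$-adic absolute value, with $|p|=1/p$, and $\|\cdot\|$ is the maximum norm on $\Q_p^2$.

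\begin{proposition}\label{prop:plane}
For every shuttle machine there are a prime $p$, an even integer $D\geq2$, and a map $\phi=(\phi_1,\phi_2)$ with $\phi_i\in\Z[1/p][x,y]$ such that the following hold, with $q=p^2$.
\begin{enumerate}
\item[(a)] For $m\in\N$, the point $\phi^k(q^{m+1},q)$ lies in $\Z_p^2$ if $0\leq k<T(m)$, and in $(1/p,1/p)+\Z_p^2$ if $k=T(m)<\infty$.
\item[(b)] $\phi(\Z_p^2)\subseteq p^{-1}\Z_p^2$.
\item[(c)] $|\phi_i(x,y)|=p^{-1}|xy|^D$ for all $x,y\in\Q_p\setminus\Z_p$.
\item[(d)] $\phi_i(x,y)\geq(xy)^4$ for all real $x,y\geq q$.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding states in which the machine stalls, we may assume that $Q=\Z/p\Z$ for a prime $p$ and that $s_0=0$. For $r\in\{0,\ldots,p-1\}$ and $c\in\N$, put
\[
C(r,c)=r+q^{c+1}\Z_p^\times.
\]
We say that each point of $C(r_1,c_1)\times C(r_2,c_2)$ \emph{encodes} the configuration $(r_1+r_2\bmod p,\,c_1,c_2)$. Thus $(q^{m+1},q)$ encodes $(s_0,m,0)$.

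Put $\bar C(r,c)=C(r,c)$ for $c<N$, and $\bar C(r,N)=r+q^{N+1}\Z_p$. The \emph{boxes}
\[
\bar C(r_1,\bar c_1)\times\bar C(r_2,\bar c_2),\qquad 0\leq\bar c_1,\bar c_2\leq N,
\]
are finitely many disjoint compact open subsets of $\Z_p^2$, and each determines a view. Define $\psi:\Z_p^2\to p^{-1}\Z_p^2$ as follows. Outside the boxes, $\psi$ is the identity. On a box whose view calls for an exit, $\psi=(1/p,1/p)$. On a box whose view calls for a move $(s',\delta_1,\delta_2)$, choose $r_1',r_2'\in\{0,\ldots,p-1\}$ such that $r_1'+r_2'\equiv s'\pmod p$ and such that $r_i'=r_i$ whenever $\bar c_i=N$. This is possible because the state changes only when some counter is low. Then set
\[
\psi_i(x_1,x_2)=r_i'+q^{\delta_i}(x_i-r_i).
\]

Let $W(X)=X(X-1)\cdots(X-p+1)$. We claim that
\[
\psi_i=x_i+W(x_i)\alpha_i
\]
for continuous functions $\alpha_i:\Z_p^2\to\Q_p$. Outside the boxes take $\alpha_i=0$. On a box with $\bar c_i<N$, the function $W(x_i)$ has no zero and we may divide by it. A box with $\bar c_i=N$ calls for a move with $r_i'=r_i$, and there we take $\alpha_i=(q^{\delta_i}-1)/\prod_{r\neq r_i}(x_i-r)$. This proves the claim.

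Choose $0<\varepsilon<1$ smaller than all the numbers $|q^{\delta_i}|$ that occur. By Mahler's theorem \cite{Mahler}, every continuous function $\Z_p\to\Q_p$ is a uniform limit of polynomials. The same follows on $\Z_p^2$, since locally constant functions are dense and are sums of products of functions of one variable. As $\Z[1/p]$ is dense in $\Q_p$, there are $G_i\in\Z[1/p][x_1,x_2]$ with $|G_i-\alpha_i|\leq\varepsilon$ on $\Z_p^2$. For a large even integer $h$, put
\begin{equation}\label{eq:phi}
\phi_i=x_i+W(x_i)G_i+p\bigl(W(x_1)W(x_2)\bigr)^h,\qquad D=ph.
\end{equation}
Since $|W|\leq1/p$ on $\Z_p$, for large $h$ we have
\[
|\phi_i-\psi_i|\leq\varepsilon|W(x_i)|<1\qquad\text{on }\Z_p^2.
\]
This gives (b), and shows that exit boxes are sent into $(1/p,1/p)+\Z_p^2$. If a point of $C(r_1,c_1)\times C(r_2,c_2)$ encodes a configuration that calls for a move, then $|W(x_i)|=|x_i-r_i|\neq0$, so
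\[
|\phi_i-\psi_i|<|q^{\delta_i}(x_i-r_i)|.
\]
Hence $\phi_i\in C(r_i',c_i+\delta_i)$, and the image under $\phi$ encodes the next configuration. Induction gives (a).

The last term of \eqref{eq:phi} has $p$-adic absolute value $p^{-1}|x_1x_2|^{ph}$ in the situation of (c), and is at least $p(x_1x_2)^h$ in the situation of (d). The other terms form a polynomial independent of $h$. Its size is bounded by a constant times a fixed power of $|x_1x_2|\geq p^2$ in the first case, and of $x_1x_2\geq q^2$ in the second. Thus (c) and (d) hold for all large $h$.
\end{proof}

\section{Mind the trapdoor}\label{sec:trap}

Fix the machine of Proposition~\ref{prop:clock}, and take $p,q,D,\phi$ from Proposition~\ref{prop:plane}. We add a coordinate $w$ that is divided by $q$ at each step. While $w$ is $p$-adically small, the other coordinates will approximately follow $\phi$. When $w=1$, the orbit will fall onto an invariant surface on which $y$ counts down by ones.

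Choose an odd integer $J\geq1$ such that $p^J\phi$ has integer coefficients. Put
\[
Y=1+qwx,\qquad e=w-2+qx(1-w)^2,\qquad E=1+we=(1-w)^2Y,
\]
and
\[
F=1+(we)^J,\qquad u=w\,\frac{F^2}{E}\,(\phi_1-e),\qquad H=1+u^J.
\]
Since $J$ is odd, $E$ divides $F$ in $\Z[1/p][w,x,y]$. Hence $u$ is a polynomial in this ring and is divisible by $E$. Similarly, $1+u$ divides $H$. Our endomorphism is
\begin{equation}\label{eq:f}
f(w,x,y)=\Bigl(\frac wq,\ \ e+F^2(\phi_1-e),\ \ H\bigl(y-1+F(\phi_2-y+1)\bigr)\Bigr).
\end{equation}
We write $(w',x',y')$ for the right-hand side. Then
\begin{equation}\label{eq:Y}
Y\circ f=1+wx'=E+wF^2(\phi_1-e)=E\,(1+u).
\end{equation}
If $E=0$, then $F=u=0$ and $H=1$. If $1+u=0$, then $H=0$. Therefore
\begin{equation}\label{eq:doors}
E=0\ \Longrightarrow\ y'=y-1,
\qquad\qquad
1+u=0\ \Longrightarrow\ y'=0.
\end{equation}
In particular, $f$ maps the surface $\{Y=0\}$ into itself, and on this surface it lowers $y$ by one.

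For $a,m\in\N$, let $\omega(a,m)\in\Z[1/p]$ be the last coordinate of
\[
f^m(q^m,\,q^{a+m+1},\,q).
\]
The starting point here lies on $Z_a$. The next result shows that, for nonintegral $c$, no other algebraic points of $Z_a$ can reach $V_c$.

\begin{proposition}\label{prop:trap}
For $a\in\N$ and $c\in\Q\setminus\Z$,
\[
\Ret_f(Z_a,V_c)=\{m+\omega(a,m)-c:\ m\in\N,\ \omega(a,m)-c\in\Z_{>0}\}.
\]
\end{proposition}

\begin{proof}
Let $P_k=(w_k,x_k,y_k)$ be the orbit of a point $P_0\in Z_a(\overline{\Q})$, and suppose that $P_n\in V_c$. Let $k\leq n$ be least with $Y(P_k)=0$. Then $y_k=c+n-k$, which is not an integer. Since $y_0=q$, we have $k\geq1$; put $m=k-1$.

By \eqref{eq:Y}, either $E$ or $1+u$ vanishes at $P_m$. The second alternative would give $y_k=0$, so $E(P_m)=0$. As $Y(P_m)\neq0$, this forces $w_m=1$. Thus $w_0=q^m$ and $P_0=(q^m,q^{a+m+1},q)$. By \eqref{eq:doors}, $y_k=\omega(a,m)-1$, and so $\omega(a,m)-c=n-m\in\Z_{>0}$.

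Conversely, the orbit of $(q^m,q^{a+m+1},q)$ has $E(P_m)=0$. For every $i\geq1$, it therefore satisfies $Y(P_{m+i})=0$ and $y_{m+i}=\omega(a,m)-i$. If $i=\omega(a,m)-c$ is a positive integer, then $P_{m+i}\in V_c$.
\end{proof}

\section{A fixed system in three-space}\label{sec:main}

It remains to determine the sign and the denominator of $\omega(a,m)$. In the three lemmas below we fix $a,m\in\N$ and write
\[
(w_k,x_k,y_k)=f^k(q^m,q^{a+m+1},q),\qquad T=T(a+m).
\]
Thus $w_k=q^{m-k}$ and $y_m=\omega(a,m)$. We first view this rational orbit in $\mathbb R^3$.

\begin{lemma}\label{lem:real}
We have $\omega(a,m)\geq q$.
\end{lemma}

\begin{proof}
We show that $x_k\geq\max(q,w_k)$ and $y_k\geq q$ for $0\leq k\leq m$. This holds for $k=0$. Suppose that it holds at $(w,x,y)=(w_k,x_k,y_k)$ with $k<m$. Then $q\leq w\leq x$, and Proposition~\ref{prop:plane}(d) gives
\[
0\leq e\leq qxw^2\leq x^4\leq\phi_1,\qquad y\leq\phi_2.
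\]
Hence $E,F\geq1$, $u\geq0$, and $H\geq1$. By \eqref{eq:f}, $x'\geq\phi_1\geq x$ and $y'\geq\phi_2\geq y$, while $w'<w$.
\end{proof}

Next we compare the orbit $p$-adically with that of $\phi$. An error made early has more time to grow, but it is also made when $|w|$ is smaller. Our choice of $J$ balances these two effects.

\begin{lemma}\label{lem:shadow}
If $T>m$, then $\omega(a,m)\in\Z$. If $T\leq m$, then $(x_T,y_T)\in(1/p,1/p)+\Z^2$.
\end{lemma}

\begin{proof}
Put $z_k=\phi^k(q^{a+m+1},q)$. We claim that
\begin{equation}\label{eq:shadow}
\|(x_k,y_k)-z_k\|\leq p^{-J(m-k)}\qquad(0\leq k\leq\min(m,T)).
\end{equation}
This is trivial for $k=0$. Assume it for some $k<\min(m,T)$, put $j=m-k\geq1$, and write $(w,x,y)=(w_k,x_k,y_k)$. By Proposition~\ref{prop:plane}(a), $z_k\in\Z_p^2$, so $(x,y)\in\Z_p^2$. We have $|w|=p^{-2j}$ and $|e|\leq1$, and $|\phi_i(x,y)|\leq p$ by Proposition~\ref{prop:plane}(b). It follows that $|E|=|F|=1$ and $|u|\leq p^{1-2j}\leq p^{-j}$, and hence
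\[
|F-1|\leq p^{-jJ},\qquad |H-1|\leq p^{-jJ}.
\]
The identities
\[
x'-\phi_1=(F^2-1)(\phi_1-e),\qquad
y'-\phi_2=(H-1)\phi_2+H(F-1)(\phi_2-y+1)
\]
now give $\|(x',y')-\phi(x,y)\|\leq p^{1-jJ}$. Since $p^J\phi$ has integer coefficients, we also have $\|\phi(x,y)-\phi(z_k)\|\leq p^{J-jJ}$. Both bounds are at most $p^{-J(j-1)}$, which proves \eqref{eq:shadow}.

At $k=\min(m,T)$, we obtain $(x_k,y_k)-z_k\in\Z_p^2$. The lemma follows from Proposition~\ref{prop:plane}(a), because $\Z[1/p]\cap\Z_p=\Z$.
\end{proof}

After the machine exits, the orbit grows $p$-adically. The denominator of $y_m$ records how much time was left on the timer.

\begin{lemma}\label{lem:escape}
There is a computable, strictly increasing function $\nu:\N\to\N$, independent of $a$ and $m$, such that $\nu(0)=1$ and
\[
|\omega(a,m)|=p^{\nu(m-T)}\qquad\text{whenever }T\leq m.
\]
\end{lemma}

\begin{proof}
For positive integers $j,\xi,\beta$, put
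\[
\eta=\max(0,\xi-2j-2),\qquad
\theta=D(\xi+\beta)-1,\qquad
\gamma=\theta+(2J-1)\eta-2j,
\]
and define
\[
\tau_j(\xi,\beta)=\bigl(\theta+2J\eta,\ \ \theta+J\eta+J\max(0,\gamma)\bigr).
\]
Note that $\theta$ is odd and exceeds both $\xi$ and $\beta$. In particular, the first entry of $\tau_j(\xi,\beta)$ is odd.

Suppose that $w=q^j$, $|x|=p^\xi$, and $|y|=p^\beta$, with $\xi$ odd. We claim that
\begin{equation}\label{eq:trop}
(\log_p|x'|,\log_p|y'|)=\tau_j(\xi,\beta).
\end{equation}
In the expression $we=w(w-2)+qwx(1-w)^2$, the first term has absolute value less than $1$. The second has absolute value $p^{\xi-2j-2}$, which is not $1$ because $\xi$ is odd. Thus either $\eta=0$ and $|we|<1$, or $|we|=p^\eta>1$. In both cases,
\[
|E|=p^\eta,\qquad |F|=p^{J\eta}.
\]
Since $|e|\leq|x|$ and $|y-1|=|y|$, Proposition~\ref{prop:plane}(c) gives
\[
|\phi_1-e|=|\phi_2-y+1|=p^\theta.
\]
Hence $|u|=p^\gamma$. If $\eta=0$, then $\gamma$ is odd. If $\eta>0$, then $\theta>\xi>2j$ and so $\gamma>0$. In either case $\gamma\neq0$, and therefore $|H|=p^{J\max(0,\gamma)}$. Substituting these values in \eqref{eq:f} proves \eqref{eq:trop}.

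Let $\nu(0)=1$, and for $\lambda\geq1$ let $\nu(\lambda)$ be the second entry of
\[
\tau_1\circ\tau_2\circ\cdots\circ\tau_\lambda(1,1).
\]
If $T\leq m$, then $|x_T|=|y_T|=p$ by Lemma~\ref{lem:shadow}, and $w_T=q^{m-T}$. Applying \eqref{eq:trop} for $j=m-T,\ldots,1$ gives $|y_m|=p^{\nu(m-T)}$.

Finally, increasing both arguments of $\tau_j$ strictly increases both entries of its value. Both entries of $\tau_{\lambda+1}(1,1)$ exceed $1$, so $\nu(\lambda+1)>\nu(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For rational $c$ with $0<c<1$, Proposition~\ref{prop:trap} and Lemma~\ref{lem:real} give
\begin{equation}\label{eq:criterion}
\Ret_f(Z_a,V_c)\neq\varnothing
\quad\Longleftrightarrow\quad
\omega(a,m)\in c+\Z\ \text{ for some }m\in\N.
\end{equation}

For (i), let $\lambda\in\N$. By Lemmas~\ref{lem:shadow} and~\ref{lem:escape}, the number $\omega(0,m)\in\Z[1/p]$ has denominator exactly $p^{\nu(\lambda)}$ if and only if $T(m)\leq m$ and $m-T(m)=\lambda$. Thus $\lambda\in\Lambda$ if and only if $\Ret_f(Z_0,V_c)$ is nonempty for at least one of the numbers
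\[
c=i/p^{\nu(\lambda)},\qquad 0<i<p^{\nu(\lambda)},\quad p\nmid i.
\]
This finite list can be computed from $\lambda$. An algorithm as in (i) would therefore decide membership in $\Lambda$, contrary to Proposition~\ref{prop:clock}.

For (ii), the same lemmas show that $\omega(a,m)\in1/p+\Z$ if and only if $T(a+m)=m$. Such an $m$ exists exactly when $a\in\Lambda$. By \eqref{eq:criterion},
\[
\{a\in\N:\Ret_f(Z_a,V_{1/p})\neq\varnothing\}=\Lambda,
\]
which is not computable.
\end{proof}

\section{There and back again}\label{sec:aut}

We now turn to automorphisms. In the Lee--Nam construction, integers arise as roots of a product of linear factors, and the vanishing of those factors is what prevents the map from being invertible. We will instead obtain integers as orders of roots of unity. We use Gauss's evaluation \cite[Section 1.5]{BEW}: if $\zeta$ is a root of unity of odd order $d$, then
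\begin{equation}\label{eq:gauss}
\Bigl(\sum_{k\bmod d}\zeta^{k^2}\Bigr)^2=d^*,\qquad\text{where } d^*=(-1)^{(d-1)/2}d.
\end{equation}
As $d$ runs through the odd positive integers, $d^*$ runs through all of $1+4\Z$.

Give $X=\Gm^{2r}\times\A^{r+1}$ coordinates $a_i,u_i\in\Gm$ and $s_i,t\in\A^1$, for $1\leq i\leq r$. Define $\sigma$ by
\[
t\mapsto t+1,\qquad (a_i,u_i,s_i)\mapsto(a_i,\ a_iu_i,\ u_is_i+1).
\]
This is an automorphism because $a_i$ and $u_i$ are units. Put
\[
Z=\{t=0,\ u_i=a_i,\ s_i=1\ (1\leq i\leq r)\},
\qquad
\chi_i=\frac14\Bigl(\frac{(2t+1)^2}{(2s_i-1)^2}-1\Bigr).
\]
For a nonzero $P\in\Z[X_1,\ldots,X_r]$, let $V_P\subseteq X$ be defined by the polynomial equations
\[
u_i^2=a_i\quad(1\leq i\leq r),\qquad
P(\chi_1,\ldots,\chi_r)\prod_{i=1}^r(2s_i-1)^{2\deg P}=0.
\]

\begin{proposition}\label{prop:gauss}
An integer $n\geq0$ lies in $\Ret_\sigma(Z,V_P)$ if and only if $P$ has a zero $(x_1,\ldots,x_r)\in\Z^r$ such that every $4x_i+1$ divides $2n+1$.
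\end{proposition}

\begin{proof}
We treat one index $i$ at a time and omit it from the notation. By induction, after $n$ steps a point of $Z$ has coordinates
\[
t=n,\qquad u=a^{n+1},\qquad s=\sum_{k=0}^n u^ka^{-k(k+1)/2}.
\]
The equation $u^2=a$ holds exactly when $a^{2n+1}=1$. In that case $a$ and $u$ have the same order $d$, which can be any positive divisor of $2n+1$. Moreover $s=\sum_{k=0}^nu^{-k^2}$, so
\[
2s-1=\sum_{k=-n}^nu^{-k^2}=\frac{2n+1}{d}\sum_{k\bmod d}u^{-k^2}.
\]
By \eqref{eq:gauss}, $(2s-1)^2=(2n+1)^2/d^*$. Hence $2s-1\neq0$ and $4\chi+1=d^*$. Since $a_1,\ldots,a_r$ may be chosen independently, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Finitely many odd integers have a common positive odd multiple. By Proposition~\ref{prop:gauss}, $\Ret_\sigma(Z,V_P)$ is therefore nonempty if and only if $P$ has a zero in $\Z^r$. This proves the first assertion.

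For the second we use a standard stabilization. Adjoining the inverses of the $a_i$ and $u_i$ embeds $X$ as a closed subvariety of $\A^{5r+1}$. Choose polynomial self-maps $\Phi$ and $\Psi$ of $\A^{5r+1}_{\Q}$ that extend $\sigma$ and $\sigma^{-1}$. The map
\[
(z,z')\longmapsto\bigl(z'+\Phi(z),\ z-\Psi(z'+\Phi(z))\bigr)
\]
is a composite of two shears and a swap, so it is an automorphism of $\A^{10r+2}$. It acts as $\sigma$ on $X\times\{0\}$. Its return set for $Z\times\{0\}$ and $V_P\times\{0\}$ is thus $\Ret_\sigma(Z,V_P)$.
\end{proof}

\section{A projective counterexample for coherent sheaves}\label{sec:tor}

Intersections of algebraic subgroups are governed by greatest common divisors. Yang and Zhong \cite{YZ} use this to study return sets of power maps, and the relation between greatest common divisors and blowups is a theme of Silverman \cite{Silverman}. Two subgroups always meet at the origin, so we blow up the origin in order to detect whether they meet anywhere else.

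\begin{proof}[Proof of Theorem~\ref{thm:tor}]
Let $\mathcal E$ be an elliptic curve over $\Q$, and put
\[
U=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
C=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad
B=C^2=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
The block diagonal matrix $M=\operatorname{diag}(U,B)$ defines an automorphism of $\mathcal E^4$. It lifts to an automorphism $\sigma$ of the blowup $X$ of $\mathcal E^4$ at the origin. Let $Z$ be the strict transform of
\[
\Delta=\{(P,0,P,0):P\in\mathcal E\}.
\]

Let $n\geq1$, and let $(\alpha_n,\beta_n)$ be the first column of $B^n$. Then
\[
M^n\Delta=\{(P,nP,\alpha_nP,\beta_nP):P\in\mathcal E\}.
\]
The tangent directions $(1,0,1,0)$ and $(1,n,\alpha_n,\beta_n)$ are distinct, so $Z$ and $\sigma^n(Z)$ do not meet on the exceptional divisor. They meet elsewhere exactly when some nonzero $P$ is killed by $n$, $\alpha_n-1$, and $\beta_n$, that is, when these integers have a common prime factor. The vector $e_1=(1,0)^{\mathsf T}$ and its image $Be_1$ form a basis of $\Z^2$. Hence $B^n$ fixes $e_1$ modulo a prime exactly when it is the identity modulo that prime. The positive return times therefore form the set
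\[
\Sigma=\{n\geq1: B^n\equiv I \!\!\pmod\ell\ \text{ for some prime }\ell\mid n\}.
\]

The set $\Sigma$ is closed under taking positive multiples. It contains no prime $\ell$, since $B^\ell\equiv I\pmod\ell$ would give $(B-I)^\ell\equiv0\pmod\ell$, whereas $\det(B-I)=-1$.

Suppose that $\Sigma$ is eventually periodic with period $h\geq1$, and choose a prime $r>h+1$. As $\det C^r=-1$, the Cayley--Hamilton theorem gives
\[
B^r-I=\operatorname{tr}(C^r)\,C^r.
\]
The trace exceeds $1$, so it has a prime factor $\ell$. Then $B$ has order $r$ in $\mathrm{SL}_2(\Z/\ell\Z)$, a group of order $\ell(\ell^2-1)$, and hence $\ell\geq r-1>h$. Thus $r\ell$ lies in $\Sigma$ and is coprime to $h$. Its multiples give arbitrarily large elements of $\Sigma$ in every residue class modulo $h$, so $\Sigma$ is cofinite. This contradicts the fact that $\Sigma$ contains no prime.

It remains to identify the Tor set. We have $(\sigma^n)^*\cO_Z=\cO_{\sigma^{-n}(Z)}$. If $n\geq1$ is not in $\Sigma$, then $\sigma^{-n}(Z)$ and $Z$ are disjoint, and the Tor sheaf vanishes. If $n\in\Sigma$, let $z$ be a common point. Near $z$, the smooth curve $\sigma^{-n}(Z)$ is cut out by a regular sequence of length three. The stalk of $\Tor_1$ at $z$ is the first Koszul homology of the image of this sequence in the maximal ideal of $\cO_{Z,z}$. If it vanished, that image would be a regular sequence \cite[Theorem 16.5]{Matsumura}. This is impossible because $\cO_{Z,z}$ has dimension one. Both sets in the theorem are therefore equal to $\Sigma$.
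\end{proof}

We do not know whether the conjecture of \cite{BSS} holds for automorphisms of smooth threefolds. Nor do we know whether an undecidability result like Theorem~\ref{thm:main} holds for an automorphism of $\A^3$, or for an endomorphism of $\A^2$.

\end{document}
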